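\documentclass[a4paper]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\length}{\operatorname{length}}
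\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Inj}{\operatorname{\mathsf{Inj}}}
\newcommand{\KInj}[1]{\mathsf K(\Inj #1)}
\renewcommand{\mod}{\operatorname{\mathsf{mod}}}
\newcommand{\StMod}{\operatorname{\mathsf{StMod}}}
\newcommand{\stmod}{\operatorname{\mathsf{stmod}}}
\newcommand{\Thick}{\operatorname{\mathsf{Thick}}}
\newcommand{\tors}{\gamma}
\newcommand{\gam}{\varGamma}
\newcommand{\Si}{\Sigma}
\newcommand{\ges}{{\scriptscriptstyle\geqslant}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\mcM}{\mathcal M}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfL}{\mathsf L}
\newcommand{\sfP}{\mathsf P}
\newcommand{\sfT}{\mathsf T}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
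\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Local duality for triangulated categories]{Local duality for triangulated categories\\ and finite flat group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Serre duality, local duality, Gorenstein triangulated category, finite flat group scheme, ring spectrum, Auslander-Reiten triangle}
\subjclass[2020]{18G80 (primary); 16G30, 20G10, 20J06, 55P43}

\begin{document}

\begin{abstract}
Duality in a noetherian triangulated category with a central ring action is shown to pass from any prime ideal to every smaller one. In particular, local Serre duality and the Gorenstein property can be tested at maximal ideals. This yields a local duality theorem for finite flat group schemes over an arbitrary commutative noetherian ring, and it shows that Gorenstein duality implies local Gorenstein duality for commutative ring spectra with noetherian homotopy.
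\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the passage from a duality at one prime ideal of a cohomology ring to dualities at the primes below it. The model comes from modular representation theory. Let $G$ be a finite group scheme over a field $k$, with modular character $\delta_G$. For finite dimensional $G$-modules $M$ and $N$, Tate duality identifies the $k$-dual of $\sHom_G(M,N)$ with $\sHom_G(N,\Omega\delta_G\otimes_kM)$. Benson, Iyengar, Krause and Pevtsova \cite{BIKP:2019} found a counterpart at each point $\fp$ of $\Proj H^*(G,k)$: for every $G$-module $M$ one has
\begin{equation}
\label{eq:BIKP}
\sHom_G(M,\Omega^d\gam_\fp(\delta_G))\cong\Hom_{H^*(G,k)}(H^*(G,M),I(\fp))\,.
\end{equation}
Here $\gam_\fp$ is local cohomology, while $I(\fp)$ is the injective hull and $d$ the Krull dimension of $H^*(G,k)/\fp$. Their proof enlarges $k$ until a closed point lies over $\fp$, so it needs a ground field and a category in which scalars can be extended.

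We prove that such dualities propagate in every triangulated category whose graded morphisms are finitely generated over a ring acting on it. No field, tensor product or enhancement is involved.

Let $R$ be a graded commutative noetherian ring and $\sfC$ an essentially small $R$-linear triangulated category. It is \emph{noetherian} if all the $R$-modules $\Hom^*_\sfC(X,Y)$ are finitely generated. For a homogeneous prime $\fp$, let $\tors_\fp\sfC$ be the category of $\fp$-torsion objects in the localisation $\sfC_\fp$. A \emph{Serre functor} for $\tors_\fp\sfC$ is an $R_\fp$-linear triangle autoequivalence $S$ admitting natural isomorphisms
\[
\Hom_R(\Hom^*_{\sfC_\fp}(X,Y),I(\fp))\cong\Hom_{\sfC_\fp}(Y,SX)\,;
\]
see \cite{Bondal/Kapranov} and \cite[\S7]{BIKP:2019}. For primes $\fp\subseteq\fq$ we write $\height(\fq/\fp)$ for the greatest length of a chain of homogeneous primes joining them.

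\begin{theorem}
\label{thm:main1}
Let $\sfC$ be noetherian and $F$ an $R$-linear triangle autoequivalence of $\sfC$. Let $\fp\subseteq\fq$ be homogeneous primes and $d=\height(\fq/\fp)$. If $\Si^{-n}F$ induces a Serre functor for $\tors_\fq\sfC$, then $\Si^{-n-d}F$ induces a Serre functor for $\tors_\fp\sfC$.
\end{theorem}

There is a companion result for a compactly generated $R$-linear category $\sfT$. For a compact object $C$, let $T_\fp(C)$ represent the functor $\Hom_R(\Hom^*_\sfT(C,-),I(\fp))$. In this notation \eqref{eq:BIKP} reads $\gam_\fp(\delta_G)\cong\Si^dT_\fp(k)$.

\begin{theorem}
\label{thm:main2}
Let $C$ and $W$ be objects in $\sfT$, with $C$ compact, such that the $R$-modules $\Hom^*_\sfT(C,X)$ and $\Hom^*_\sfT(X,W)$ are finitely generated for all compact $X$. For homogeneous primes $\fp\subseteq\fq$ and $d=\height(\fq/\fp)$ one has
\[
\gam_\fq W\cong\Si^nT_\fq(C)\quad\Longrightarrow\quad\gam_\fp W\cong\Si^{n+d}T_\fp(C)\,.
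\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:gorenstein}. There we deduce that, when $\sfT^c$ is noetherian, the Gorenstein property introduced in \cite{BIKP:2019} is equivalent to local Serre duality and can be checked at the maximal ideals of $R$. When $R$ is moreover complete local, we obtain a local duality theorem with no Gorenstein hypothesis at all; see Theorem~\ref{thm:complete}.

For modules over a ring spectrum, Theorem~\ref{thm:main2} has the following consequence.

\begin{corollary}
\label{cor:spectra}
Let $A$ be a commutative ring spectrum with $\pi_*A$ noetherian. If $\gam_\fm A\simeq\Si^nT_\fm(A)$ for a maximal ideal $\fm$, then $\gam_\fp A\simeq\Si^{n+\height(\fm/\fp)}T_\fp(A)$ for every homogeneous prime $\fp\subseteq\fm$.
\end{corollary}

Thus Gorenstein duality, as studied by Dwyer, Greenlees and Iyengar \cite{DGI}, implies local Gorenstein duality. Barthel, Castellana, Heard and Valenzuela record in the introduction to \cite{BCHV} that this implication was not known in general.

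Our main application extends \eqref{eq:BIKP} from fields to all noetherian base rings. It takes place in $\KInj G$, the homotopy category of injective $G$-modules, where a module is identified with its injective resolution.

\begin{theorem}
\label{thm:main3}
Let $G$ be a finite flat group scheme over a commutative noetherian ring $k$, and $\fp$ a homogeneous prime in $H^*(G,k)$. Set $\fn=\fp\cap k$, let $E$ be the injective hull of the $k$-module $k/\fn$, and let $d$ be the Krull dimension of $(H^*(G,k)/\fp)\otimes_kk_\fn$. Then
\[
\gam_\fp(\delta_G\otimes_kE)\cong\Si^dT_\fp(k)\,.
\]
In particular, for all $G$-modules $M$ there are natural isomorphisms
\[
\Hom_{\KInj G}(M,\Si^{-d}\gam_\fp(\delta_G\otimes_kE))\cong\Hom_{H^*(G,k)}(H^*(G,M),I(\fp))\,.
\]
\end{theorem}

This is proved in Section~\ref{sec:groups}. We show there also that the bounded derived category of $G$-lattices satisfies local Serre duality exactly when $k$ is Gorenstein, and in that case one obtains Auslander-Reiten triangles at every prime. Section~\ref{sec:examples} explains why Theorem~\ref{thm:main1} needs its hypotheses: it fails if $\sfC$ is not noetherian, and it fails if the Serre functor for $\tors_\fq\sfC$ is not required to come from $\sfC$.

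For finite groups over a field, \eqref{eq:BIKP} is due to Benson and Greenlees \cite{Benson/Greenlees}, who built on the dual localisation of Greenlees and Lyubeznik \cite{Greenlees/Lyubeznik}; see also Benson \cite{Benson:2008}. The method of \cite{BIKP:2019} was carried over to finite dimensional Gorenstein algebras in \cite{BIKP:2021}. For ring spectra, local Gorenstein duality has been obtained by ascent or descent along finite maps, starting from spectra whose homotopy ring is Gorenstein \cite{BHV,BCHV,Pol/Williamson}. In this way Pol and Williamson treat cochains on the classifying space of a finite group with regular coefficients, such as $\bbZ$. Iyengar and Krause \cite{Iyengar/Krause} prove a local duality theorem for Gorenstein algebras over a commutative noetherian ring; it concerns the primes of the base ring, whereas Theorem~\ref{thm:main3} concerns those of the whole cohomology ring.

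All our results rest on Theorem~\ref{thm:core}, whose proof is a length count. It suffices to treat adjacent primes $\fp\subset\fq$. For $a$ in $\fq\setminus\fp$, duality on the cones of the powers $a^m$ gives a pairing modulo $a^m$ that is perfect up to an error bounded independently of $m$. Letting $m$ grow, one finds that the two functors to be compared at $\fp$ assign kernels of the same length to every matrix of morphisms. Such functors are naturally isomorphic, by a variant of results of Auslander, Bongartz and Crawley-Boevey that is proved in the appendix. The argument gives the existence of a natural isomorphism but does not single out a preferred one.

\section{Cohomological functors and localisation}
\label{sec:prelim}

This section fixes notation and collects the facts about localisation that are used later. They are taken from \cite{BIK:2008,BIK:2015}; see also \cite[\S\S2, 7]{BIKP:2019}.

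\subsection*{Graded rings}
Throughout, $R$ is a $\bbZ$-graded, graded commutative, noetherian ring. Elements, ideals, modules and localisations are homogeneous, and lengths are computed among graded modules. The twist $M(n)$ has $M(n)^i=M^{n+i}$. A module is \emph{$\fa$-torsion} if each of its elements is killed by a power of the ideal $\fa$.

For $\fp$ in $\Spec R$, let $\kappa(\fp)$ be the graded residue field and $I(\fp)$ the injective hull of $R/\fp$, and set
\[
D_\fp:=\Hom^*_R(-,I(\fp))\,.
\]
This functor is exact, satisfies $D_\fp M=D_\fp(M_\fp)$, and takes $\kappa(\fp)(i)$ to $\kappa(\fp)(-i)$. If $M$ is finitely generated, then $D_\fp M$ is $\fp$-local and $\fp$-torsion.

\subsection*{Central actions}
A triangulated category is \emph{$R$-linear} if it comes with ring homomorphisms $R\to\End^*(X)$, for all objects $X$, whose images commute in the graded sense with all homogeneous morphisms. Let $\sfC$ be such a category, essentially small. An object $X$ is \emph{$\fa$-torsion} if a power of $\fa$ annihilates $\End^*_\sfC(X)$. These objects form a thick subcategory. For $b\in R$, the cone $\kos Xb$ of $b\colon X\to\Si^{|b|}X$ is $(b)$-torsion.

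The localisation $\sfC_\fp$ has the objects of $\sfC$ and the graded morphisms $\Hom^*_\sfC(X,Y)_\fp$. It is triangulated and $\sfC\to\sfC_\fp$ is exact. Its $\fp$-torsion objects form the category $\tors_\fp\sfC$. An $R$-linear triangle autoequivalence of $\sfC$ induces one of $\sfC_\fp$ and one of $\tors_\fp\sfC$.

\begin{lemma}
\label{le:summand}
Each object of $\tors_\fp\sfC$ is a direct summand, in $\sfC_\fp$, of an object that is $\fp$-torsion in $\sfC$.
\end{lemma}

\begin{proof}
Let $X_0$ be in $\tors_\fp\sfC$ and $\fp=(b_1,\dots,b_r)$. Form successively $X_i:=\kos{X_{i-1}}{b_i^{j_i}}$ in $\sfC$, with $j_i$ so large that $b_i^{j_i}$ acts as zero on $X_{i-1}$ in $\sfC_\fp$. Then $X_r$ is $\fp$-torsion in $\sfC$, and in $\sfC_\fp$ a suspension of $X_{i-1}$ is a summand of $X_i$.
\end{proof}

\begin{lemma}
\label{le:colimit}
Let $L$ be a homological functor from $\sfC$ to abelian groups and $\fa$ an ideal of $R$. Suppose that for all $C\in\sfC$ and $b\in\fa$, each element of $L(C)$ is killed by $L(b^j\colon C\to\Si^{j|b|}C)$ for some $j$. Then the canonical map
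\[
\colim_{K\to C}L(K)\lra L(C)
\]
is bijective, where the colimit is over the morphisms to $C$ from $\fa$-torsion objects.
\end{lemma}

\begin{proof}
The index category is filtered, since $\fa$-torsion objects are closed under finite sums and cones. An element of $L(C)$ killed by $b^j$ lifts to $L(\Si^{-1}\kos C{b^j})$. Doing this in turn for a set of generators of $\fa$ proves surjectivity.

Suppose $x\in L(K)$ maps to zero in $L(C)$, and form an exact triangle $C'\to K\to C\to$. Then $x$ lifts to $L(C')$, and by surjectivity to $L(K')$ for some $K'\to C'$ with $K'$ an $\fa$-torsion object. The morphism $K\to C$ factors through the cone $K''$ of $K'\to K$. This cone is $\fa$-torsion and $x$ maps to zero in $L(K'')$.
\end{proof}

\subsection*{Dual pairs}
A \emph{graded functor} $H$ on $\sfC$, say contravariant, assigns a graded abelian group $H(X)$ to each object, together with an associative, unital and biadditive action of the homogeneous morphisms. In particular each $H(X)$ is an $R$-module. We call $H$ \emph{cohomological}, or \emph{homological} in the covariant case, if it takes exact triangles to long exact sequences. If $H$ is cohomological and $N$ is homological, then $H_\fp$ and $D_\fp N$, formed objectwise, are cohomological and factor through $\sfC_\fp$.

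The identity of $X$ is an invertible element of $\Hom^i_\sfC(X,\Si^{-i}X)$, and it identifies $H^i(X)$ with $H^0(\Si^{-i}X)$. So on a full subcategory closed under $\Si^{\pm1}$, a natural transformation between the degree zero parts of two graded functors extends uniquely to all degrees so as to commute with all homogeneous morphisms. The extension is in particular $R$-linear.

Let $\sfA$ be an essentially small category. By a \emph{pair} on $\sfC$ with parameters in $\sfA$ we mean
\begin{enumerate}[\quad\rm(1)]
\item cohomological functors $H(-,C)$ on $\sfC$, covariant in $C\in\sfA$, and
\item homological functors $N(C,-)$ on $\sfC$, contravariant in $C\in\sfA$.
\end{enumerate}
The example to keep in mind is
\begin{equation}
\label{eq:pair}
H(X,C)=\Hom^*(X,FC)\qquad\text{and}\qquad N(C,X)=\Hom^*(C,X)
\end{equation}
for a functor $F$ defined on a subcategory $\sfA$ of $\sfC$. The pair is \emph{dual at $\fp$ with shift $n$} if there are isomorphisms
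\[
H(X,C)_\fp\cong(D_\fp N(C,X))(n)
\]
of graded functors of $X\in\tors_\fp\sfC$ that are natural in $C\in\sfA$.

\begin{remark}
\label{re:suffices}
It suffices to give these isomorphisms in degree zero, for $X$ in the full subcategory of $\fp$-torsion objects of $\sfC$, naturally in $X$ and $C$. They then extend $R$-linearly to all degrees, hence commute with morphisms in $\sfC_\fp$, and pass to direct summands. By Lemma~\ref{le:summand} this accounts for all of $\tors_\fp\sfC$.
\end{remark}

\subsection*{Compactly generated categories}
Let $\sfT$ be a compactly generated $R$-linear triangulated category and $\sfC=\sfT^c$. The objects $Y$ for which $\Hom^*_\sfT(X,Y)$ is $\fp$-local and $\fp$-torsion for all $X\in\sfC$ form a localising subcategory $\gam_\fp\sfT$. There is a localisation functor $Y\mapsto Y_\fp$ with $\Hom^*_\sfT(X,Y_\fp)\cong\Hom^*_\sfT(X,Y)_\fp$ for compact $X$. Following it by the right adjoint to the inclusion of $\gam_\fp\sfT$ in the $\fp$-local objects gives the \emph{local cohomology functor} $\gam_\fp$, which is exact, $R$-linear and preserves coproducts.

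The category $\gam_\fp\sfT$ is compactly generated, and $X\mapsto X_\fp$ induces an equivalence up to direct summands
\begin{equation}
\label{eq:compacts}
\tors_\fp\sfC\lra(\gam_\fp\sfT)^c\,.
\end{equation}
Brown representability provides the functor $T_\fp\colon\sfC\to\sfT$ with
\[
\Hom^*_\sfT(-,T_\fp(C))\cong D_\fp\Hom^*_\sfT(C,-)\,.
\]

\begin{proposition}
\label{pr:represent}
Let $\sfA$ be a subcategory of $\sfC=\sfT^c$, not necessarily full, such that $\Hom^*_\sfT(C,X)$ is finitely generated over $R$ for all $C\in\sfA$ and $X\in\sfC$. Let $F\colon\sfA\to\sfT$ be a functor. The pair \eqref{eq:pair} is dual at $\fp$ with shift $n$ if and only if $\gam_\fp F\cong\Si^nT_\fp$ as functors on $\sfA$.
\end{proposition}

\begin{proof}
We may assume $n=0$. The finiteness hypothesis implies that $T_\fp(C)$ is in $\gam_\fp\sfT$ for $C\in\sfA$. For $Y\in\gam_\fp\sfT$, write $hY$ for the restriction of $\Hom_\sfT(-,Y)$ to $(\gam_\fp\sfT)^c$. When $X$ is in $\tors_\fp\sfC$ one has
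\[
H(X,C)_\fp\cong\Hom^*_\sfT(X_\fp,\gam_\fp FC)\quad\text{and}\quad
D_\fp N(C,X)\cong\Hom^*_\sfT(X_\fp,T_\fp(C))\,.
\]
In view of \eqref{eq:compacts}, duality at $\fp$ thus amounts to isomorphisms $h\gam_\fp FC\cong hT_\fp(C)$ that are natural in $C$. As $h$ reflects isomorphisms, it remains to see that the map
\[
\Hom_\sfT(Y,T_\fp(C))\lra\Nat(hY,hT_\fp(C))=\lim_{K\to Y}\Hom_\sfT(K,T_\fp(C))
\]
is bijective for $Y\in\gam_\fp\sfT$, where $K$ runs through $(\gam_\fp\sfT)^c$. This map results from applying $\Hom_R(-,I(\fp))$ to
\[
\colim_{K\to Y}\Hom^*_\sfT(C,K)\lra\Hom^*_\sfT(C,Y)\,.
\]
The latter is bijective, because a homological functor on a compactly generated category that preserves coproducts is the left Kan extension of its restriction to the compact objects; see \cite[\S2]{Krause:2000}.
\end{proof}

\section{Passage to smaller primes}
\label{sec:core}

Let $\sfC$ be an essentially small $R$-linear triangulated category and $(H,N)$ a pair on $\sfC$ with parameters in $\sfA$. This section is devoted to the following result.

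\begin{theorem}
\label{thm:core}
Let $\fp\subseteq\fq$ be in $\Spec R$ and $d=\height(\fq/\fp)$. Suppose that the $R_\fq$-modules $H(X,C)_\fq$ and $N(C,X)_\fq$ are finitely generated whenever $X\in\sfC$ is $\fp$-torsion and $C\in\sfA$. If $(H,N)$ is dual at $\fq$ with shift $n$, then it is dual at $\fp$ with shift $n+d$.
\end{theorem}

We begin with some reductions. The finiteness hypothesis for $\fp\subseteq\fq$ implies the one for any two primes $\fp'\subseteq\fq'$ between them, since $\fp'$-torsion objects are $\fp$-torsion. Working down a chain of length $d$, we may therefore assume $d=1$. Twisting $H$, we may assume $n=0$. We may also replace $H$ and $N$ by their localisations at $\fq$. These assumptions are in force for the rest of the section.

Fix an element $a\in\fq\setminus\fp$ of even degree. The only prime of $R_\fq$ containing $\fp$ and $a$ is the maximal one, so
\[
c:=\length R_\fq/(\fp,a)R_\fq
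\]
is a positive integer. Let $\mcM$ be the category of finitely generated $\fp$-torsion $R_\fq$-modules, and $\sfP$ the category of $\fp$-torsion objects in $\sfC$. For $X\in\sfP$ the modules $H(X,C)$ and $N(C,X)$ lie in $\mcM$.

\subsection*{Counting composition factors}
The length functions have to keep track of degrees. The set $\Delta:=\{i\in\bbZ\mid\kappa(\fp)^i\ne0\}$ is a subgroup of $\bbZ$. It contains $|a|$, and the modules $R_\fq/\fp R_\fq$ and $\kappa(\fq)$ are concentrated in degrees belonging to $\Delta$.

For an $R_\fq$-module $L$ of finite length, let $\ell_\fq(L)$ be the number of its composition factors that are concentrated in degrees belonging to $\Delta$; these are the $\kappa(\fq)(i)$ with $i\in\Delta$. Define $\ell_\fp$ for $R_\fp$-modules of finite length in the same way. Both functions are additive and invariant under twists by elements of $\Delta$, and one has $\ell_\fq D_\fq=\ell_\fq$ and $\ell_\fp D_\fp=\ell_\fp$. Checking on simple modules gives
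\begin{equation}
\label{eq:degree-zero}
\ell_\fp(L)=\length_\Lambda(L^0)\qquad\text{where }\Lambda:=(R_\fp)^0\,.
\end{equation}

For a homomorphism $f\colon M\to M'$ in $\mcM$, let $f_m\colon M/a^mM\to M'/a^mM'$ be the induced map. We write $O(1)$ for a bounded function of $m\ge1$.

\begin{lemma}
\label{le:growth}
For $M$ in $\mcM$, the submodules $(0:_Ma^m)$ have bounded length. For $f$ in $\mcM$ one has
\begin{align*}
\ell_\fq(\Coker f_m)&=cm\,\ell_\fp(\Coker f_\fp)+O(1)\,,\\
\ell_\fq(\Ker f_m)&=cm\,\ell_\fp(\Ker f_\fp)+O(1)\,.
\end{align*}
\end{lemma}

\begin{proof}
The union of the $(0:_Ma^m)$ is finitely generated and $(\fp,a)$-torsion, so it has finite length. Next we verify
\[
\ell_\fq(M/a^mM)-\ell_\fq(0:_Ma^m)=cm\,\ell_\fp(M_\fp)\,.
\]
Both sides are additive on short exact sequences; on the left this follows from the snake lemma, because $|a|\in\Delta$. The module $M$ has a finite filtration whose factors are twists of $\kappa(\fq)$ and $R_\fq/\fp R_\fq$. On $\kappa(\fq)(i)$ both sides vanish. On $(R_\fq/\fp R_\fq)(i)$, where $a$ acts injectively, both equal $cm$ if $i\in\Delta$ and $0$ otherwise.

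Thus $\ell_\fq(M/a^mM)=cm\,\ell_\fp(M_\fp)+O(1)$. Applied to $\Coker f$ this is the first formula. The second follows by applying it also to the source and the target of $f$ and taking alternating sums.
\end{proof}

\subsection*{A linking form}
The map in the next lemma is an analogue of the linking form of a manifold. Its construction is close to Amiot's construction of a bilinear form on a Verdier quotient \cite[\S1]{Amiot}.

\begin{lemma}
\label{le:linking}
For each $m\ge1$ there are $R_\fq$-linear maps
\[
\lambda_m\colon H(X,C)/a^mH(X,C)\lra D_\fq\bigl(N(C,X)/a^mN(C,X)\bigr)(1-m|a|)
\]
natural in $X\in\sfP$ and $C\in\sfA$. For fixed $X$ and $C$, the lengths of the kernel and the cokernel of $\lambda_m$ are bounded independently of $m$.
\end{lemma}

\begin{proof}
We omit $C$ from the notation, since every map below is natural in it. Set $H':=D_\fq N$ and $s:=m|a|$, and let $\theta\colon H\to H'$ be the given isomorphism on $\tors_\fq\sfC$. For $X\in\sfP$ choose an exact triangle
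\[
\Si^{s-1}X\xra{\ u\ }K\xra{\ v\ }X\xra{\ a^m\ }\Si^sX\,.
\]
The object $K$ is $(\fp,a)$-torsion, so it belongs to $\tors_\fq\sfC$. Consider the composite
\begin{equation}
\label{eq:linking}
H(X)\xra{\ v^*\ }H(K)\xra{\ \theta\ }H'(K)\xra{\ u^*\ }H'(\Si^{s-1}X)\cong H'(X)(1-s)\,.
\end{equation}
A morphism $f\colon X\to Y$ in $\sfP$ commutes with $a^m$, so it extends to a morphism $(\Si^{s-1}f,g,f)$ between the triangles chosen for $X$ and $Y$. Since $\theta$ is natural with respect to $g$, the degree zero part of \eqref{eq:linking} is natural in $X$. Taking $f$ to be the identity shows that it is independent of the choice of triangle. It therefore extends to a morphism $\lambda\colon H\to H'(1-s)$ of graded functors on $\sfP$. Suspending the triangle for $X$ gives, up to signs, a triangle for $\Si^iX$. So in each degree $\lambda$ agrees with \eqref{eq:linking} up to sign, and has the same kernel and image.

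The long exact sequence for $H$ shows that $v^*$ induces an injection
\[
H(X)/a^mH(X)\lra H(K)
\]
whose cokernel is a twist of $(0:_{H(X)}a^m)$. The one for $H'$ shows that $u^*$ maps $H'(K)$ onto
\[
(0:_{H'(X)}a^m)(1-s)=D_\fq(N(X)/a^mN(X))(1-s)
\]
with kernel isomorphic to $H'(X)/a^mH'(X)\cong D_\fq(0:_{N(X)}a^m)$. Thus $\lambda$ induces a map $\lambda_m$ as in the statement, and
\[
\length\Ker\lambda_m\le\length(0:_{N(X)}a^m)\,,\qquad
\length\Coker\lambda_m\le\length(0:_{H(X)}a^m)\,.
\]
These lengths are bounded, by Lemma~\ref{le:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
We combine the two variables into one. Let $\sfB$ be the additive category whose objects are the formal finite direct sums of pairs $(X,C)$, with $X\in\sfP$ and $C\in\sfA$, and whose morphisms are matrices with entries in
\[
\Hom_\sfB((X,C),(X',C')):=\Hom_{\sfC_\fp}(X,X')\otimes_\bbZ\bbZ[\Hom_\sfA(C',C)]\,.
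\]
It is linear over $\Lambda=(R_\fp)^0$. The formulas
\[
U(X,C):=(H(X,C)_\fp)^0\qquad\text{and}\qquad V(X,C):=(D_\fp N(C,X))^1
\]
define contravariant $\Lambda$-linear functors from $\sfB$ to $\Lambda$-modules of finite length. By Remark~\ref{re:suffices} it suffices to prove $U\cong V$. By Proposition~\ref{pr:lengths} this follows once we show
\begin{equation}
\label{eq:goal}
\length_\Lambda\Ker U(\alpha)=\length_\Lambda\Ker V(\alpha)
\end{equation}
for each morphism $\alpha\colon B'\to B$ in $\sfB$.

The finitely many morphisms of $\sfC_\fp$ that occur in $\alpha$ have a common denominator $r\notin\fp$. Precompose $\alpha$ with the isomorphism given by $r\colon\Si^{-|r|}X\to X$ on each summand $(X,C)$ of $B'$. This does not change the kernels in \eqref{eq:goal}, so we may assume that $\alpha$ is represented by a matrix involving only morphisms of $\sfC$ and $\sfA$. Extending $H$ and $N$ to formal sums, this matrix induces homomorphisms
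\[
f\colon H(B)\lra H(B')\qquad\text{and}\qquad g\colon N(B')(-1)\lra N(B)(-1)
\]
in $\mcM$. The maps $U(\alpha)$ and $V(\alpha)$ are the degree zero parts of $f_\fp$ and $D_\fp(g)$. By \eqref{eq:degree-zero}, the equality \eqref{eq:goal} is therefore equivalent to
\[
\ell_\fp(\Ker f_\fp)=\ell_\fp(\Coker g_\fp)\,.
\]

Lemma~\ref{le:linking} provides a commutative square
\[
\begin{array}{ccc}
H(B)/a^mH(B)&\xra{\ \lambda_m\ }&D_\fq(N(B)/a^mN(B))(1-m|a|)\\[1ex]
{\scriptstyle f_m}\big\downarrow&&\big\downarrow{\scriptstyle D_\fq(g_m)}\\[1ex]
H(B')/a^mH(B')&\xra{\ \lambda'_m\ }&D_\fq(N(B')/a^mN(B'))(1-m|a|)
\end{array}
\]
and hence a map
\[
\Ker f_m\lra(D_\fq\Coker g_m)(-m|a|)
\]
between the kernels of the vertical arrows. Its kernel lies in $\Ker\lambda_m$, and its cokernel has length at most $\length\Coker\lambda_m+\length\Ker\lambda'_m$. These are bounded independently of $m$, and $m|a|$ is in $\Delta$, so
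\[
\ell_\fq(\Ker f_m)=\ell_\fq(\Coker g_m)+O(1)\,.
\]
Lemma~\ref{le:growth} turns this into $cm\,\ell_\fp(\Ker f_\fp)=cm\,\ell_\fp(\Coker g_\fp)+O(1)$. Divide by $cm$ and let $m$ tend to infinity.
\end{proof}

\section{Local Serre duality and the Gorenstein property}
\label{sec:gorenstein}

We now apply Theorem~\ref{thm:core} to pairs of the form \eqref{eq:pair}.

\subsection*{Local Serre duality}
Serre duality for $\tors_\fq\sfC$ concerns two torsion objects. The first step is to remove this restriction from one of them.

\begin{lemma}
\label{le:serre}
Let $F$ be an $R$-linear triangle autoequivalence of an essentially small $R$-linear triangulated category $\sfC$, and let $\fq\in\Spec R$. Then $\Si^{-n}F$ induces a Serre functor for $\tors_\fq\sfC$ if and only if the pair \eqref{eq:pair}, with $\sfA=\sfC$, is dual at $\fq$ with shift $n$.
\end{lemma}

\begin{proof}
For $X\in\tors_\fq\sfC$ and $C\in\sfC_\fq$ consider the groups
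\[
\Hom_{\sfC_\fq}(X,\Si^{-n}FC)\qquad\text{and}\qquad\Hom_R(\Hom^*_{\sfC_\fq}(C,X),I(\fq))\,.
\]
Duality of the pair means that they are isomorphic, naturally in $X$ and in $C\in\sfC$. Naturality in $C\in\sfC_\fq$ is then automatic, for each morphism in $\sfC_\fq$ is composed of a morphism from $\sfC$ and the inverse of one. Restricting to $C\in\tors_\fq\sfC$ gives Serre duality.

Conversely, suppose a natural isomorphism is given for $X$ and $C$ in $\tors_\fq\sfC$. For fixed $X$, both groups are homological functors of $C\in\sfC_\fq$. They satisfy the hypothesis of Lemma~\ref{le:colimit} with $\fa=\fq$, because $X$ is $\fq$-torsion and $F$ is $R$-linear. Taking colimits extends the isomorphism to all $C\in\sfC_\fq$, naturally in both variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Apply Lemma~\ref{le:serre} at $\fq$, then Theorem~\ref{thm:core}, and then Lemma~\ref{le:serre} at $\fp$. The finiteness hypothesis of Theorem~\ref{thm:core} holds as $\sfC$ is noetherian.
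\end{proof}

Following \cite[\S7]{BIKP:2019}, one says that $\sfC$ satisfies \emph{local Serre duality}, with respect to $F$, if for each $\fp\in\Spec R$ some suspension of $F$ induces a Serre functor for $\tors_\fp\sfC$. By Theorem~\ref{thm:main1}, for noetherian $\sfC$ only maximal ideals need to be considered.

\subsection*{The Gorenstein property}
Let $\sfT$ be a compactly generated $R$-linear triangulated category.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $\sfA$ consist of $C$ and its identity morphism, and set $FC:=W$. Apply Proposition~\ref{pr:represent} at $\fq$, then Theorem~\ref{thm:core}, and then Proposition~\ref{pr:represent} at $\fp$.
\end{proof}

In \cite[\S6]{BIKP:2019} the category $\sfT$ is called \emph{Gorenstein}, with \emph{global Serre functor} $F$, if $F$ is an $R$-linear triangle autoequivalence of $\sfT^c$ and for each $\fp$ with $\gam_\fp\ne0$ the functor $\gam_\fp F$ is isomorphic to a suspension of $T_\fp$. The implication (1)$\Rightarrow$(2) below is proved in \cite[\S7]{BIKP:2019}.

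\begin{theorem}
\label{thm:equivalence}
Suppose $\sfT^c$ is noetherian and let $F$ be an $R$-linear triangle autoequivalence of $\sfT^c$. The following conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $\sfT$ is Gorenstein with global Serre functor $F$.
\item $\sfT^c$ satisfies local Serre duality with respect to $F$.
\item For each maximal ideal $\fm$ of $R$, some suspension of $F$ induces a Serre functor for $\tors_\fm(\sfT^c)$.
\end{enumerate}
If $\Si^{-n}F$ is the suspension in {\rm(3)}, then $\gam_\fp F\cong\Si^{n+\height(\fm/\fp)}T_\fp$ for all $\fp\subseteq\fm$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:represent} and Lemma~\ref{le:serre}, one has $\gam_\fp F\cong\Si^nT_\fp$ exactly when $\Si^{-n}F$ induces a Serre functor for $\tors_\fp(\sfT^c)$. Both statements hold trivially when $\gam_\fp=0$. So (1) and (2) are equivalent, and the rest is Theorem~\ref{thm:main1}.
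\end{proof}

A graded local ring $(R,\fm)$ is \emph{complete} if $R\to\lim R/\fm^i$ is bijective, the limit being taken in graded modules. For instance, this holds when $R$ is non-negatively graded and $R^0$ is a field. Over such a ring every $\sfT$ with $\sfT^c$ noetherian has an analogue of a dualising complex.

\begin{theorem}
\label{thm:complete}
Suppose $(R,\fm)$ is complete local and $\sfT^c$ is noetherian. There is a functor $F\colon\sfT^c\to\sfT$ such that $\Hom^*_\sfT(X,FC)$ is finitely generated over $R$ for all compact $X$ and $C$, and
\[
\gam_\fp F\cong\Si^{\height(\fm/\fp)}T_\fp\qquad\text{for all }\fp\in\Spec R\,.
\]
\end{theorem}

\begin{proof}
Brown representability yields a functor $F$ with
\[
\Hom^*_\sfT(-,FC)\cong D_\fm\Hom^*_\sfT(C,\gam_\fm(-))\,.
\]
As $\gam_\fm X\cong X$ for $\fm$-torsion $X$, the pair \eqref{eq:pair} is dual at $\fm$ with shift $0$. Given Theorem~\ref{thm:core} and Proposition~\ref{pr:represent}, only the finite generation has to be verified. By Matlis duality it suffices to show that $\Hom^*_\sfT(C,\gam_\fm X)$ is artinian for compact $C$ and $X$.

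Let $\fm=(b_1,\dots,b_r)$, and set $C_0:=C$ and $C_i:=\kos{C_{i-1}}{b_i}$. The modules $M_i:=\Hom^*_\sfT(C_i,\gam_\fm X)$ are $\fm$-torsion, and $M_r\cong\Hom^*_\sfT(C_r,X)$ has finite length. Up to a twist, $(0:_{M_{i-1}}b_i)$ is a quotient of $M_i$. So if $M_i$ is artinian, then the socle of $M_{i-1}$ has finite length, and $M_{i-1}$ is artinian because it is $\fm$-torsion. By descending induction $M_0$ is artinian.
\end{proof}

\subsection*{Ring spectra}
Let $A$ be a commutative ring spectrum such that $R:=\pi_{-*}A$ is noetherian. The homotopy category $\sfT$ of $A$-modules is compactly generated and $R$-linear, and $\sfT^c=\Thick(A)$ is noetherian.

\begin{proof}[Proof of Corollary~\ref{cor:spectra}]
Apply Theorem~\ref{thm:main2} with $C=W=A$.
\end{proof}

\begin{remark}
Suppose in addition that $A$ is a coconnective augmented algebra over a field $k$, with $\pi_0A=k$. It has \emph{Gorenstein duality of shift $n$} if its $k$-cellular approximation is equivalent to $\Si^n\Hom_k(A,k)$. As explained in \cite[\S2.3]{BCHV}, that approximation is $\gam_\fm A$ and $\Hom_k(A,k)\simeq T_\fm(A)$. The conclusion of Corollary~\ref{cor:spectra} is what is there called \emph{local Gorenstein duality of shift $n$}. The two notions are therefore equivalent.
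\end{remark}

\section{Finite flat group schemes}
\label{sec:groups}

In this section $k$ is a commutative noetherian ring and $G$ a finite flat group scheme over $k$. Its group algebra $kG$ is a cocommutative Hopf algebra, finitely generated and projective over $k$, and $G$-modules are left $kG$-modules. Set $R:=H^*(G,k)$, so that $R^0=k$.

A theorem of van der Kallen \cite{vanderKallen} says that $H^*(G,B)$ is a finitely generated $k$-algebra for any finitely generated commutative $k$-algebra $B$ on which $G$ acts. Taking $B=k$, and then the square-zero extension $k\oplus M$, shows that $R$ is noetherian and that $H^*(G,M)$ is a finitely generated $R$-module for each finitely generated $G$-module $M$.

\subsection*{Lattices and injectives}
A \emph{lattice} is a $G$-module that is finitely generated and projective over $k$. Let $\sfD:=\sfD^b(\mod G)$, and let $\sfL$ be the bounded derived category of lattices, a full subcategory of $\sfD$; see \cite{BBIKP} for its structure. For $L\in\sfL$ we write $L^\vee:=\Hom_k(L,k)$. For $X\in\sfD$ the $R$-module
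\begin{equation}
\label{eq:fg}
\Hom^*_\sfD(L,X)\cong H^*(G,L^\vee\otimes_kX)
\end{equation}
is finitely generated. Thus $\sfL$ is noetherian, although $\sfD$ need not be.

The category $\sfT:=\KInj G$ is compactly generated, and taking injective resolutions identifies $\sfD$ with $\sfT^c$; see \cite[Proposition~2.3]{Krause:2005}. In the same way we regard any bounded complex of $G$-modules as an object of $\sfT$. The tensor product of a lattice and an injective module is injective, so the tensor product of a bounded acyclic complex of lattices and a complex of injectives is contractible. Hence $\sfL$ acts on $\sfT$, which makes $\sfT$ linear over $R=\End^*_\sfL(k)$. On $\sfD$ this is the usual action.

\subsection*{The modular character}
Let $J:=\Hom_G(k,kG)$ be the right $kG$-module of left integrals. By the structure theory of Hopf algebras that are finitely generated and projective over the base \cite{Pareigis}, the left module $kG$ is coinduced from an invertible $k$-module. In other words, $J$ is invertible over $k$ and there is an isomorphism
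\begin{equation}
\label{eq:frobenius}
\Hom_G(-,kG)\cong\Hom_k(-,J)
\end{equation}
of functors from $G$-modules to $k$-modules. The \emph{modular character} is the rank one lattice $\delta_G:=\Hom_k(J,k)$. Over a field this is the module used in \cite[\S4]{BIKP:2019}.

The next lemma supplies the duality from which we start. Its proof is a version of the classical argument with the norm map.

\begin{lemma}
\label{le:norm}
Let $E$ be an injective $k$-module. For $R^{\ges1}$-torsion objects $X$ in $\sfD$ there is a natural isomorphism
\[
\Hom_k(H^0(G,X),E)\cong\Hom_\sfT(X,\delta_G\otimes_kE)\,.
\]
\end{lemma}

\begin{proof}
Choose resolutions $P\to k$ and $Q\to J$ by finitely generated projective left, respectively right, $kG$-modules, and set $P^t:=\Hom_G(P,kG)$. Both resolutions are homotopy equivalences over $k$, and by \eqref{eq:frobenius} so is $J\to P^t$. For a bounded complex $X$, the composite $Q\to P^t$ induces the norm map
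\[
\nu_X\colon Q\otimes_{kG}X\lra P^t\otimes_{kG}X\cong\Hom_G(P,X)\,.
\]
One has $\Hom_k(Q\otimes_{kG}X,E)\cong\Hom_G(X,\Hom_k(Q,E))$, and $\Hom_k(Q,E)$ is an injective resolution of $\Hom_k(J,E)\cong\delta_G\otimes_kE$. So $H^0\Hom_k(\nu_X,E)$ is a natural map between the groups in the statement, and it suffices to prove that $\nu_X$ is a quasi-isomorphism when $X$ is $R^{\ges1}$-torsion.

The objects $X\in\sfD$ for which $\nu_X$ is a quasi-isomorphism form a thick subcategory. It contains each induced module $kG\otimes_kM$, for which the norm is the homotopy equivalence $Q\otimes_kM\to P^t\otimes_kM$. When $M$ is a $G$-module, $kG\otimes_kM$ with the diagonal action is isomorphic to an induced module. The subcategory therefore contains $L\otimes_kX$ for all $X\in\sfD$ and all perfect complexes $L$ of $kG$-modules.

Now let $X$ be $R^{\ges1}$-torsion and $R^{\ges1}=(b_1,\dots,b_r)$. As in the proof of Lemma~\ref{le:summand}, a suspension of $X$ is a summand of $L\otimes_kX$, where
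\[
L:=(\kos k{b_r^{j_r}})\otimes_k\dots\otimes_k(\kos k{b_1^{j_1}})\in\sfL
\]
for suitable exponents. It remains to see that $L$ is perfect over $kG$. For a finitely generated $G$-module $M$, the $R$-module $\Hom^*_\sfD(L,M)$ is finitely generated, by \eqref{eq:fg}, and $R^{\ges1}$-torsion. It thus vanishes in high degrees. Given a maximal ideal $\fm$ of $k$, take for $M$ the quotient of $kG/\fm kG$ by its radical. It follows that $L_\fm$ has finite projective dimension over the semilocal noetherian algebra $(kG)_\fm$. Since this holds for every $\fm$, the complex $L$ is perfect, by \cite[Proposition~III.6.6]{Bass}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Set $\fq:=\fn\oplus R^{\ges1}$. This is a prime containing $\fp$, with $R_\fq=R\otimes_kk_\fn$ and $\height(\fq/\fp)=d$. Put $W:=\delta_G\otimes_kE$ and consider on $\sfD$ the pair, without parameters,
\[
H(X):=\Hom^*_\sfT(X,W)\qquad\text{and}\qquad N(X):=\Hom^*_\sfT(k,X)=H^*(G,X)\,.
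\]
Each $N(X)$ is finitely generated over $R$. By Theorem~\ref{thm:core} and Proposition~\ref{pr:represent}, the theorem is a consequence of the two claims below.

\begin{claim}
The pair is dual at $\fq$ with shift $0$.
\end{claim}

The graded $R$-module $\Hom^*_k(R,E)$ is injective and $\fq$-local. It is $\fq$-torsion because each $R^i$ is finitely generated over $k$, and its submodule annihilated by $\fq$ is $\Hom_k(k/\fn,E)\cong\kappa(\fq)$. Hence it is $I(\fq)$, and for graded $R$-modules $M$ one has
\begin{equation}
\label{eq:hull}
\Hom_R(M,I(\fq))\cong\Hom_k(M^0,E)\,.
\end{equation}
Lemma~\ref{le:norm} now gives $H\cong D_\fq N$ on the $\fq$-torsion objects of $\sfD$. In particular $H=H_\fq$ on these objects, and Remark~\ref{re:suffices} applies.

\begin{claim}
If $X\in\sfD$ is $\fp$-torsion, then $H(X)_\fq$ is finitely generated over $R_\fq$.
\end{claim}

The cohomology modules of $X$ are annihilated by a power of $\fn$, and $X$ lies in the thick subcategory they generate. So we may assume that $X$ is a finitely generated module annihilated by a power of $\fn$. Let $P\to k$ be a projective and $W\to I$ an injective resolution over $kG$. Since $W$ and the terms of $I$ are injective over $k$, the map $W\to I$ is a homotopy equivalence over $k$. This gives the second of the quasi-isomorphisms
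\begin{gather*}
\Hom_G(X,I)\lra\Hom_G(P\otimes_kX,I)\cong\Hom_G(P,\Hom_k(X,I))\,,\\
\Hom_G(P,\Hom_k(X,W))\lra\Hom_G(P,\Hom_k(X,I))\,.
\end{gather*}
Therefore $H(X)\cong H^*(G,\Hom_k(X,W))$ as $R$-modules. The module $\Hom_k(X,W)$ has finite length over $k_\fn$, so it equals $M_\fn$ for some finitely generated $G$-submodule $M$. Thus $H(X)\cong H^*(G,M)\otimes_kk_\fn$, which is finitely generated over $R_\fq$.
\end{proof}

When $k$ is a field one has $E=k$, and $\gam_\fp\KInj G$ is equivalent to $\gam_\fp(\StMod G)$ for $\fp\ne R^{\ges1}$, by \cite[\S2]{BIKP:2019}. So Theorem~\ref{thm:main3} contains \eqref{eq:BIKP}.

\subsection*{Serre duality for lattices}
When the base is Gorenstein, the module $E$ can be removed from the statement.

\begin{corollary}
\label{cor:lattices}
In the notation of Theorem~\ref{thm:main3}, suppose that $k_\fn$ is Gorenstein of dimension $h$. Then
\[
\gam_\fp(\delta_G)\cong\Si^{d-h}T_\fp(k)\,,
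\]
and $\Si^{h-d}\delta_G\otimes_k-$ is a Serre functor for $\tors_\fp\sfL$. The idempotent completion of $\tors_\fp\sfL$ has Auslander-Reiten triangles.
\end{corollary}

\begin{proof}
Let $Z$ be the stable Koszul complex over $k_\fn$ on a set of generators of $\fn$. As $k_\fn$ is Gorenstein, $Z$ is quasi-isomorphic to $\Si^{-h}E$. The functor $\gam_\fp$ inverts both morphisms
\[
\delta_G\otimes_kZ\lra\delta_G\otimes_kk_\fn\longleftarrow\delta_G\,.
\]
Indeed, the cone of the first is built from finitely many modules on each of which some element of $\fn$ acts invertibly, and the second becomes invertible on localising at $\fp$. The first assertion thus follows from Theorem~\ref{thm:main3}.

For $X\in\tors_\fp\sfD$, Proposition~\ref{pr:represent} now provides a natural isomorphism
\[
\Hom_R(H^*(G,X),I(\fp))\cong\Hom_{\sfD_\fp}(X,\Si^{h-d}\delta_G)\,.
\]
For $M$ and $M'$ in $\tors_\fp\sfL$, the object $X=M^\vee\otimes_kM'$ is in $\tors_\fp\sfD$, and by adjunction the isomorphism becomes
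\[
\Hom_R(\Hom^*_{\sfL_\fp}(M,M'),I(\fp))\cong\Hom_{\sfL_\fp}(M',\Si^{h-d}\delta_G\otimes_kM)\,.
\]
Tensoring with the invertible lattice $\delta_G$ is an $R$-linear triangle equivalence, so this is Serre duality. The graded morphisms in $\tors_\fp\sfL$ have finite length over $R_\fp$. Its idempotent completion is therefore a Krull-Schmidt category with a Serre functor, and such a category has Auslander-Reiten triangles by \cite[\S7]{BIKP:2019}.
\end{proof}

\begin{corollary}
The category $\sfL$ satisfies local Serre duality if and only if the ring $k$ is Gorenstein. If $k$ is regular, then $\KInj G$ is Gorenstein with global Serre functor $\delta_G\otimes_k-$.
\end{corollary}

\begin{proof}
If $k$ is Gorenstein, local Serre duality is Corollary~\ref{cor:lattices}. If $k$ is regular, then $\sfL=\sfD$ and Theorem~\ref{thm:equivalence} applies.

Conversely, fix a prime $\fn$ of $k$, let $E$ and $\fq=\fn\oplus R^{\ges1}$ be as before, and suppose $\tors_\fq\sfL$ has a Serre functor $S$. Induction $kG\otimes_k-$ takes $\fn$-torsion perfect complexes of $k$-modules to $\fq$-torsion objects of $\sfL$. Let $K$ be the Koszul complex on a set of generators of $\fn$, and set
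\[
Y:=S(kG\otimes_kK)\qquad\text{and}\qquad C:=(kG)^\vee\otimes_kK\,.
\]
We view both as perfect complexes in the derived category $\sfD(k)$. Serre duality for $kG\otimes_kK$ and $kG\otimes_kX$, together with adjunction and \eqref{eq:hull}, gives natural isomorphisms
\[
\Hom_k(\Hom_{\sfD(k)}(C,X),E)\cong\Hom_{\sfD(k)}(X,Y)_\fn
\]
for $\fn$-torsion perfect complexes $X$. By Remark~\ref{re:suffices} and Proposition~\ref{pr:represent}, applied to the $k$-linear category $\sfD(k)$, one gets $\gam_\fn Y\cong T_\fn(C)\cong C\otimes_kE$. Therefore
\[
P:=K\otimes_kY_\fn\cong K\otimes_kC\otimes_kE
\]
is a nonzero perfect complex over $k_\fn$ of finite injective dimension. With $\kappa$ the residue field of $k_\fn$, the complex
\[
\RHom_{k_\fn}(\kappa,P)\cong\RHom_{k_\fn}(\kappa,k_\fn)\otimes_\kappa(\kappa\otimes_{k_\fn}P)
\]
has bounded cohomology. So does $\RHom_{k_\fn}(\kappa,k_\fn)$, and $k_\fn$ is Gorenstein.
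\end{proof}

\section{The hypotheses}
\label{sec:examples}

Two examples mark the limits of Theorem~\ref{thm:main1}. In each of them $\tors_\fq\sfC$ has a Serre functor, while $\tors_\fp\sfC$ has none for some $\fp\subset\fq$. In the first, the Serre functor is defined on all of $\sfC$, but $\sfC$ is not noetherian.

\begin{example}
Let $V=\bbZ/2\times\bbZ/2$ and $k=\bbF_2$, so that $H^*(V,k)=k[x,y]$. Regard $\sfC=\stmod V$ as linear over the subring $R=k[x]$, and set $\fq=(x)$ and $\fp=(0)$. One has $\Hom_R(M,I(\fq))\cong\Hom_k(M^0,k)$, so by Tate duality $\Si^{-1}$ induces a Serre functor for $\tors_\fq\sfC$.

On the other hand $\tors_\fp\sfC=\sfC_\fp$, and all morphism sets in this category are countable. Since $\End^*_{\sfC_\fp}(k)=k[x^{\pm1},y]$ and $I(\fp)=k[x^{\pm1}]$, the set
\[
\Hom_R(\End^*_{\sfC_\fp}(k),I(\fp))\cong\Hom_k(k[y/x],k)
\]
is uncountable. So $\tors_\fp\sfC$ has no Serre functor.

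The same count applies to $\sfD^b(\mod V)$. It shows that a finiteness hypothesis is also needed in \cite[Theorem~1.1]{BIKP:2021}, which in the arXiv version is stated for any connected finitely generated subalgebra $R$ of Hochschild cohomology.
\end{example}

In the second example $\sfC$ is noetherian, but the Serre functor for $\tors_\fq\sfC$ does not extend to $\sfC$. Non-orientable manifolds serve a related purpose in \cite[\S2.2]{BCHV}.

\begin{example}
Let $\pi$ be the fundamental group of the closed non-orientable surface of Euler characteristic $-1$. This surface is aspherical, with rational Betti numbers $1,2,0$. Let $R=\bbZ_{(2)}$, and let $\sfC$ be the thick subcategory of $\sfD(R\pi)$ generated by the trivial module $R$. It is noetherian. Set $\fq=(2)$ and $\fp=(0)$.

A $\fq$-torsion object $X$ is a summand of $X\otimes^{\mathbf L}_RR/2^j$ for large $j$, so $\tors_\fq\sfC=\Thick(\bbF_2)$. The orientation module $\omega$ satisfies $\omega\otimes_R\omega\cong R$ and $\omega\otimes_R\bbF_2\cong\bbF_2$. Hence $\omega\otimes_R-$ restricts to an autoequivalence of $\tors_\fq\sfC$. Poincar\'e duality, and the identification $I(\fq)=\bbQ/R$, give for $X$ and $Y$ in $\tors_\fq\sfC$ natural isomorphisms
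\begin{align*}
\Hom_R(\Hom_\sfC(X,Y),\bbQ/R)&\cong\Hom_{\sfD(R\pi)}(Y,\Si^2\omega\otimes_RX\otimes^{\mathbf L}_R\bbQ/R)\\
&\cong\Hom_\sfC(Y,\Si^3\omega\otimes_RX)\,.
\end{align*}
Thus $\tors_\fq\sfC$ has a Serre functor.

The category $\tors_\fp\sfC=\sfC_\fp$ is a full subcategory of $\Thick(\bbQ)\subseteq\sfD(\bbQ\pi)$. Suppose it has a Serre functor, and let $W$ be the image of $\bbQ$ under it. Then $\End^*(W)\cong H^*(\pi,\bbQ)$ is zero in negative degrees and a field in degree zero. The cohomology of $W$ is finite dimensional, with trivial composition factors. Let $i\le j$ be the extreme degrees in which it is nonzero. A surjection $H^j(W)\to\bbQ$ and an injection $\bbQ\to H^i(W)$ give morphisms
\[
W\lra\Si^{-j}\bbQ\lra\Si^{i-j}W
\]
whose composite has rank one in cohomology. Hence $i=j$, the composite is invertible, and $W\cong\Si^{-j}\bbQ$. Serre duality then makes $H^t(\pi,\bbQ)$ dual to $H^{-j-t}(\pi,\bbQ)$ for all $t$, which the Betti numbers rule out.
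\end{example}

\appendix

\section{Functors with values of finite length}

This appendix proves the isomorphism criterion used in Section~\ref{sec:core}. For modules of finite length it is Bongartz's form of a theorem of Auslander \cite{Bongartz}, and the first claim below follows his argument. It is also close to the description of endofinite modules by their characters, due to Crawley-Boevey \cite{Crawley-Boevey}; see \cite{Krause:2016} for triangulated categories.

\begin{proposition}
\label{pr:lengths}
Let $\Lambda$ be a commutative ring and $\sfB$ an essentially small $\Lambda$-linear additive category. Let $U$ and $V$ be contravariant $\Lambda$-linear functors from $\sfB$ to $\Lambda$-modules of finite length. If
\[
\length_\Lambda\Ker U(\alpha)=\length_\Lambda\Ker V(\alpha)
\]
for every morphism $\alpha$ in $\sfB$, then $U\cong V$.
\end{proposition}

\begin{proof}
We may assume $\sfB$ is small.

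\begin{claim}
For each $B\in\sfB$, with $E:=\End_\sfB(B)$, the $E$-module $M:=U(B)$ is a direct summand of a finite direct sum of copies of $M':=V(B)$.
\end{claim}

Let $Z=E^r/Z'$ be a finitely generated right $E$-module. Then $\Hom_E(Z,M)$ is the submodule of $M^r$ cut out by the equations coming from the elements of $Z'$, and likewise for $M'$. By the descending chain condition, finitely many elements of $Z'$ suffice for both. They define a morphism $\alpha\colon B^s\to B^r$ with $\Hom_E(Z,M)=\Ker U(\alpha)$ and $\Hom_E(Z,M')=\Ker V(\alpha)$. These two modules therefore have the same length.

Let $\phi\colon M\to(M')^t$ be a map whose components generate $\Hom_E(M,M')$ over $\Lambda$. In the exact sequence
\[
0\lra\Hom_E(\Coker\phi,Y)\lra\Hom_E((M')^t,Y)\lra\Hom_E(M,Y)
\]
the last map is surjective for $Y=M'$. Each of the three terms has the same length for $Y=M$ as for $Y=M'$, so that map is surjective for $Y=M$ as well. Thus $\phi$ is a split monomorphism.

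\begin{claim}
If $U\ne0$, then $U$ and $V$ have isomorphic nonzero direct summands.
\end{claim}

Fix $B_0$ with $U(B_0)\ne0$. Let $\sigma$ run through the full subcategories of $\sfB$ that contain $B_0$ and have finitely many objects. Then $\Nat(U,V)$ is the limit of the finite length modules $\Nat(U|_\sigma,V|_\sigma)$, and their images in $\Hom_\Lambda(U(B_0),V(B_0))$ are eventually constant. Limits over directed sets are exact on systems of finite length modules \cite[\S7]{Jensen}, so the eventual image is the image of $\Nat(U,V)$. The same holds with $U$ and $V$ interchanged. Hence there is a $\sigma$ such that each natural transformation between $U|_\sigma$ and $V|_\sigma$, in either direction, agrees at $B_0$ with one defined on all of $\sfB$.

Apply the first claim to the direct sum $B$ of the objects in $\sigma$. The $\End_\sfB(B)$-linear maps between $U(B)$ and $V(B)$ are the natural transformations on $\sigma$, so we obtain $f_i\colon U\to V$ and $g_i\colon V\to U$ such that $\sum_ig_if_i$ is the identity at $B_0$. In the image of $\End(U)$ in $\End_\Lambda(U(B_0))$, some $g_if_i$ lies outside the Jacobson radical, and so it has a left multiple that is not nilpotent. Thus there are $f\colon U\to V$ and $g\colon V\to U$ such that $gf$ is not nilpotent at $B_0$.

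Fitting's lemma, applied at each object, decomposes $U$ into a subfunctor on which $gf$ is invertible and one on which it is objectwise nilpotent. It decomposes $V$ in the same way with respect to $fg$. The first summand of $U$ is nonzero, and $f$ maps it isomorphically onto the first summand of $V$. This proves the claim.

\medskip

Consider now the set of pairs of decompositions $U=U'\oplus U''$ and $V=V'\oplus V''$ equipped with an isomorphism $U'\to V'$. Order it by letting $U'$ and $V'$ increase, $U''$ and $V''$ decrease, and the isomorphisms extend one another. A chain is eventually constant at each object of $\sfB$, so unions and intersections provide an upper bound. By Zorn's lemma there is a maximal element. The functors $U''$ and $V''$ again satisfy the hypothesis of the proposition, since lengths are additive. Maximality and the second claim force $U''=0$. The hypothesis for the morphisms $0\to B$ then gives $V''=0$.
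\end{proof}

\end{document}
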